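\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\bd}{\dim_{\mathrm{B}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{A counting proof of the Assouad dimension formula \\ for carpets with no grid structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser and Jordan gave two lower bounds and one upper bound for the Assouad dimension of a self-affine carpet whose maps share a linear part and whose projection may have arbitrary overlaps. Anttila and Rutar later used weak tangents to show that the upper bound is always attained. We give a short, self-contained proof of this equality, and hence of all three bounds. It consists of two counts of squares, both expressed through the largest number of construction rectangles which are almost vertically aligned.
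\end{abstract}

\section{Introduction}

The Assouad dimension measures the size of a set at the places and scales where it is hardest to cover. For the self-affine carpets of Bedford \cite{bedford} and McMullen \cite{mcmullen} it was found by Mackay \cite{mackay} to be the dimension of a projection plus the dimension of the fullest column. Further carpets built on a grid were treated by Fraser \cite{fraser}. Fraser and Jordan \cite{FJ} removed the grid for carpets whose maps share a linear part. They proved two lower bounds, by separate constructions, and an upper bound, by an argument with two cases. These bounds agree under various extra hypotheses on the projection.

Fraser and Rutar \cite{FR} then allowed unequal linear parts and obtained an exact formula when the projection satisfies the weak separation condition. Finally, Anttila and Rutar \cite{AR} proved a slicing theorem for weakly dominated self-affine sets and deduced that the upper bound of \cite{FJ} is always the true value. Their argument, of which they also give a condensed version for diagonal matrices, combines a discrete form of Furstenberg's microset construction \cite{furstenberg} with further pigeonholing to find a product-like set in a weak tangent.

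In this note we prove the same equality by direct counting. The formula is not new, and our contribution is the proof. Two ideas are borrowed. The first, from \cite{FJ}, is to map a thin tube containing many copies of the projection onto a square. The second, from \cite{AR}, is to align many copies of a thick part of the projection within one tube. The simplification is in how we find the tube. The number of rectangles which can be aligned to a given precision grows at an exponential rate which does not depend on the precision, and each ratio in this sequence of numbers yields a suitable tube. The ratio test therefore replaces the microset construction, and no tangents are needed. For the upper bound we cover the projection before counting rectangles, which removes the case distinction in \cite{FJ}.

\subsection{The Assouad dimension}

By a \emph{cube} we mean a closed interval in $\R$ or a closed square in $\R^2$ with sides parallel to the axes. Let $E$ be a non-empty bounded subset of $\R$ or $\R^2$, and write $N_r(E)$ for the least number of cubes of side $r$ which cover $E$. The \emph{Assouad dimension} $\ad E$ is the infimum of those $t \geq 0$ for which there is a constant $C$ with
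\[
N_r(E \cap Q) \leq C (R/r)^t
\]
for all $0<r<R\leq 1$ and all cubes $Q$ of side $R$. It is at least the upper box dimension of $E$. See \cite{book} for background.

Given $\alpha \in (0,1)$, which will be the vertical contraction ratio of the carpet, and an integer $\ell \geq 1$, put
\[
A_\ell(E) = \max \left\{ N_{\alpha^{k+\ell}}(E \cap Q) \ : \ k \geq 0 \text{ an integer, } Q \text{ a cube of side } \alpha^k \right\}.
\]
The maximum exists because these covering numbers are integers no larger than $\lceil \alpha^{-\ell} \rceil^2$. Rounding $R$ up and $r$ down to powers of $\alpha$ changes $R/r$ by a bounded factor, so
\begin{equation} \label{assouad}
\limsup_{\ell \to \infty} A_\ell(E)^{1/\ell} = \alpha^{-\ad E}.
\end{equation}

\subsection{Self-affine carpets}

Fix $0<\alpha<\beta<1$ and a set $\I$ with $m \geq 1$ elements. For $i \in \I$ let
\[
S_i(x,y) = (\beta x, \alpha y) + t_i
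\]
map $X = [0,1]^2$ into itself, and suppose that the rectangles $S_i(X)$ have pairwise disjoint interiors. The \emph{carpet} is the unique non-empty compact set $F \subseteq X$ with $F = \bigcup_{i} S_i(F)$. We write $\pi(x,y) = x$, and we assume nothing about the overlaps in the self-similar set $\pi F$.

For a word $\bi = i_1 \cdots i_n \in \I^n$, let $\lvert \bi \rvert = n$ and $S_\bi = S_{i_1} \circ \cdots \circ S_{i_n}$, with the empty word giving the identity. We call $S_\bi(X)$ a \emph{level $n$ rectangle}. The level $n$ rectangles have width $\beta^n$, height $\alpha^n$ and disjoint interiors. Those meeting a given square of side $\alpha^n$ lie in a single $3\beta^n \times 3\alpha^n$ rectangle, and so by comparing areas
\begin{equation} \label{nine}
\text{a square of side $\alpha^n$ meets at most $9$ level $n$ rectangles.}
\end{equation}

\section{Results}

Let $\mu$ be the image on $F$ of the uniform Bernoulli measure on $\I^{\mathbb{N}}$, so that $\mu = m^{-n} \sum_{\bi \in \I^n} S_\bi \mu$ for every $n$. The bounds of \cite{FJ} involve two parameters. The first is the Frostman exponent of the projected measure,
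\[
s = \sup \left\{ t \geq 0 \ : \ \exists \, C>0 \text{ such that } \pi\mu(I) \leq C \lvert I \rvert^t \text{ for all intervals } I \subseteq [0,1] \right\}.
\]
The second records exact overlaps. With $[\bi] = \{ \bj : \pi S_\bj(X) = \pi S_\bi(X) \}$, it is
\[
H = \sup_{\lvert \bi \rvert \geq 1} \frac{\log \# [\bi]}{\lvert \bi \rvert}.
\]

One count controls both parameters. Define $x_\bi$ by $\pi S_\bi(X) = [x_\bi, x_\bi + \beta^{\lvert \bi \rvert}]$. For $\delta > 0$, call a set $W \subseteq \I^n$ a \emph{$\delta$-column} if
\[
\lvert x_\bi - x_\bj \rvert \leq \delta \beta^n \qquad \text{for all } \bi, \bj \in W,
\]
and let $M_n(\delta)$ be the largest cardinality of a $\delta$-column in $\I^n$. Since $x_{\bu\bi} = x_\bu + \beta^{\lvert \bu \rvert} x_\bi$,
\begin{equation} \label{prefix}
\text{adding or deleting a common prefix takes $\delta$-columns to $\delta$-columns.}
\end{equation}

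\begin{lma} \label{growth}
For every $\delta>0$ we have $\limsup_{n \to \infty} M_n(\delta)^{1/n} = m\beta^s$.
\end{lma}

\begin{proof}
For any $\delta, \delta'>0$, a $\delta'$-column splits into at most $\lceil \delta'/\delta \rceil$ $\delta$-columns. Thus the upper limit does not depend on $\delta$.

Let $p_n$ be the supremum of $\pi\mu(I)$ over closed intervals $I$ of length $2\beta^n$. Then $s = \sup\{t : p_n = O(\beta^{nt})\}$, that is, $\limsup_n p_n^{1/n} = \beta^s$. The measure $\pi\mu$ is the average of $m^n$ probability measures, one carried by each interval $[x_\bi, x_\bi+\beta^n]$ with $\bi \in \I^n$. The intervals belonging to a $1$-column fit inside an interval of length $2\beta^n$, while the words whose intervals meet a given interval of length $2\beta^n$ form a $3$-column. Hence
\[
M_n(1) \leq m^n p_n \leq M_n(3),
\]
and we take $n$th roots.
\end{proof}

We will prove the following formula, which is \cite[Corollary C]{AR}.

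\begin{thm} \label{main}
Every carpet $F$ as above satisfies
\[
\ad F \ = \ \ad \pi F \, + \, \frac{\log (m\beta^s)}{-\log \alpha}.
\]
\end{thm}

It contains the main theorem of Fraser and Jordan \cite[Theorem 2.2]{FJ}.

\begin{cor} \label{FJbounds}
Every carpet $F$ as above satisfies
\[
\max \left\{ \bd \pi F + \frac{\log (m \beta^s)}{-\log \alpha}, \ \ad \pi F + \frac{H}{-\log \alpha} \right\} \leq \ad F \leq \ad \pi F + \frac{\log (m \beta^s)}{-\log \alpha}.
\]
\end{cor}

\begin{proof}
Since $\bd \pi F \leq \ad \pi F$, we only need to check that $H \leq \log(m\beta^s)$. For a non-empty word $\bi$, all concatenations of $q$ words from $[\bi]$ project to the same interval, so $M_{q \lvert \bi \rvert}(1) \geq (\#[\bi])^q$. Letting $q \to \infty$ in Lemma \ref{growth} gives $(\#[\bi])^{1/\lvert \bi \rvert} \leq m\beta^s$.
\end{proof}

\subsection{An example: Przytycki--Urba\'nski sets}

Take $0<\alpha \leq 1/2<\beta<1$ and two maps, with translations $(0,0)$ and $(1-\beta,1-\alpha)$. These carpets come from \cite{PU} and are the principal example in \cite{FJ}. Their projection is $[0,1]$ and $\pi\mu$ is a Bernoulli convolution. Theorem \ref{main} and Lemma \ref{growth} give
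\[
\ad F \ = \ 1 + \frac{\log (2\beta^s)}{-\log \alpha} \ = \ 1 + \limsup_{n \to \infty} \frac{\log M_n(1)}{-n \log \alpha}.
\]
Here $M_n(1)$ is the largest number of strings $(a_0, \dots, a_{n-1}) \in \{0,1\}^n$ whose sums $(1-\beta)\sum_j a_j \beta^j$ lie in one closed interval of length $\beta^n$.

\section{Proofs}

Put $c = 9 \lceil 2/\alpha \rceil$. We will show that for every $\ell \geq 1$
\begin{equation} \label{sandwich}
c^{-1} (m\beta^s)^\ell \, A_\ell(\pi F) \ \leq \ A_\ell(F) \ \leq \ 9 \, M_\ell(2) \, A_\ell(\pi F).
\end{equation}
Taking $\ell$th roots and upper limits, and using \eqref{assouad} and Lemma \ref{growth}, we obtain $\alpha^{-\ad F} = m\beta^s \, \alpha^{-\ad \pi F}$, which is Theorem \ref{main}. From now on $\ell$ is fixed.

\subsection{Lower bound}

Choose an interval $J$, of length $\delta \leq 1$, at which the maximum defining $A_\ell(\pi F)$ is attained. Setting $G = F \cap \pi^{-1}(J)$, we have
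\[
N_{\alpha^\ell \delta}(\pi G) = A_\ell(\pi F).
\]
It is enough to prove that
\begin{equation} \label{ratio}
\frac{M_{\ell+n}(\delta)}{M_n(\delta)} \ \leq \ c \, \frac{A_\ell(F)}{A_\ell(\pi F)} \qquad \text{for all } n \geq 1.
\end{equation}
Indeed, if $\theta$ denotes the right hand side, then iterating \eqref{ratio} gives $M_n(\delta) = O(\theta^{n/\ell})$ as $n \to \infty$. Lemma \ref{growth} then gives $(m\beta^s)^\ell \leq \theta$, however small $\delta$ may be, and this is the first inequality in \eqref{sandwich}.

Fix $n \geq 1$. Take a $\delta$-column of largest cardinality in $\I^{\ell+n}$ and group its words according to their first $\ell$ letters. By \eqref{prefix}, each group has at most $M_n(\delta)$ members. Keeping one word from each group leaves a $\delta$-column $V$ whose words have distinct prefixes of length $\ell$, and
\[
\# V \geq M_{\ell+n}(\delta)/M_n(\delta).
\]
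Since $\alpha<\beta$, there is a least integer $k \geq 0$ with $\alpha^k \leq \beta^{k+\ell+n}\delta$. Then $k \geq 1$, and $R = \beta^{k+\ell+n}\delta$ satisfies $\alpha^k \leq R < \alpha^{k-1}$. Pick any $\bu \in \I^k$ and consider the sets
\[
G_\bv = S_{\bu\bv}(G) \subseteq F \qquad (\bv \in V).
\]
They have three properties.
\begin{enumerate}
\item \emph{Together they can be covered by $\lceil 2/\alpha \rceil A_\ell(F)$ squares of side $\alpha^{k+\ell}$.} Each $\pi G_\bv$ lies in the interval $x_{\bu\bv} + \beta^{k+\ell+n}J$ of length $R$, and by \eqref{prefix} the points $x_{\bu\bv}$ are within $R$ of one another. So the union has width at most $2R < 2\alpha^{k-1}$. It lies in $S_\bu(X)$, so it has height at most $\alpha^k$. It is therefore contained in $\lceil 2/\alpha \rceil$ squares of side $\alpha^k$, and we apply the definition of $A_\ell(F)$ to each.

\item \emph{Each $G_\bv$ needs at least $A_\ell(\pi F)$ squares of side $\alpha^{k+\ell}$ to cover it.} Its projection is a copy of $\pi G$ scaled by $R/\delta$, which needs that many intervals even of length $\alpha^\ell R \geq \alpha^{k+\ell}$.

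\item \emph{A square of side $\alpha^{k+\ell}$ meets at most $9$ of them.} By the choice of $V$ they lie in distinct level $k+\ell$ rectangles, so \eqref{nine} applies.
\end{enumerate}
Take the cover from the first property and count the pairs consisting of one of its squares and a set $G_\bv$ meeting that square. The other two properties give
\[
\# V \cdot A_\ell(\pi F) \ \leq \ 9 \lceil 2/\alpha \rceil A_\ell(F),
\]
which proves \eqref{ratio}.

\subsection{Upper bound}

Let $Q$ be a square of side $\alpha^k$ with $k \geq 0$. Cover $\pi F \cap \pi Q$ by at most $A_\ell(\pi F)$ intervals $I$ of length $\alpha^{k+\ell}$. By \eqref{nine}, at most $9$ words $\bu \in \I^k$ are such that $S_\bu(X)$ meets $Q$. As $I$ and $\bu$ run over these choices, $F \cap Q$ is covered by the sets
\[
S_{\bu\bi}(X) \cap \pi^{-1}(I) \qquad (\bi \in \I^\ell),
\]
each of which fits in a square of side $\alpha^{k+\ell}$. If such a set is non-empty, then $x_{\bu\bi}$ lies in $I - [0,\beta^{k+\ell}]$, an interval of length at most $2\beta^{k+\ell}$. So, for fixed $I$ and $\bu$, the words $\bu\bi$ giving non-empty sets form a $2$-column, and by \eqref{prefix} there are at most $M_\ell(2)$ of them. Therefore
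\[
N_{\alpha^{k+\ell}}(F \cap Q) \ \leq \ 9 \, M_\ell(2) \, A_\ell(\pi F).
\]
This is the second inequality in \eqref{sandwich}, and the proof of Theorem \ref{main} is complete. \qed

\section{Extensions and further work}

Separation entered only through \eqref{nine}, so Theorem \ref{main} remains true whenever \eqref{nine} holds with some constant in place of $9$, counting rectangles with multiplicity. The proof also applies to maps $(x,y) \mapsto (\beta x, \alpha y) + t_i$ on $[0,1]^p \times [0,1]^q$, with $\pi$ the projection to the first factor. One replaces intervals by cubes in $\R^p$, measures distances in the maximum norm, replaces $9$ by $3^{p+q}$, and raises the factors $\lceil \delta'/\delta \rceil$ and $\lceil 2/\alpha \rceil$ to the power $p$.

The common linear part plays a larger role. It makes all the sets $G_\bv$ translates of one another, and it turns the measure $\pi\mu$ into a count of rectangles. Our argument does not recover the results of \cite{AR} for unequal linear parts, and it would be interesting to know whether a weighted version of $M_n(\delta)$ gives an equally short proof in that setting.

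\end{document}
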